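\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\ol}{\overline}

\title[Arithmetic hyperbolicity]{Arithmetic hyperbolicity: surjective morphisms and persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

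\begin{abstract}
We show that a smooth Mordellic complex projective variety with semi-ample canonical bundle receives only finitely many surjective morphisms of bounded degree from a given projective variety. The key step is that a surjective morphism onto a Calabi--Yau manifold is determined, up to a fixed finite group, by its action on cohomology. We also prove the Persistence Conjecture, with no boundedness hypothesis, for every projective variety which descends to a smaller algebraically closed field, and for every variety which descends by a transcendence degree larger than its dimension. Finally, a complex variety is mildly bounded if and only if it contains no affine line.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $X$ be a projective variety with only finitely many points in each finitely generated field. Javanpeykar proved that $X$ has only finitely many automorphisms \cite[Theorem~1.2]{J}, and Javanpeykar--Xie extended this to dominant rational self-maps \cite{JX}. Both proofs iterate a self-map. We prove a finiteness theorem for maps to $X$ from \emph{another} variety, where there is nothing to iterate (Theorem \ref{thm:sur}).

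We also study whether finiteness of integral points survives an extension of the base field. Javanpeykar proved this for mildly bounded varieties \cite[Theorem~1.6]{J}. We remove that hypothesis when the base field is sufficiently transcendental over a field of definition. For a projective variety, one transcendental element is enough (Theorem \ref{thm:pers}).

\subsection{Lang's conjecture}
Let $k$ be an algebraically closed field of characteristic zero. A variety $X$ over $k$ is \emph{arithmetically hyperbolic} if each finite type separated model of $X$ over a finitely generated subring $A\subset k$ has finitely many $A$-points. A projective variety $X$ is \emph{Mordellic} if each model over a finitely generated subfield $K\subset k$ has finitely many $K$-points. A Mordellic variety is arithmetically hyperbolic, and for projective varieties over $\Qbar$ the two notions agree.

Lang conjectured that a Mordellic variety is of general type \cite{Lang}. By the theorem of Kobayashi--Ochiai \cite{KO}, this predicts the following.

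\begin{conjecture}[Consequence of Lang's conjecture]\label{conj:sur}
If $X$ is a Mordellic projective variety and $Y$ is a projective variety, then there are only finitely many surjective morphisms $Y\to X$.
\end{conjecture}

This problem is raised in \cite[\S1.5]{JX}. That paper settles the case $Y=X$ and shows, for arbitrary $Y$, that each such morphism is rigid. The analogue for Brody hyperbolic varieties is a theorem of Noguchi \cite{Noguchi}.

\subsection{Surjective morphisms}
Our first result is a finiteness theorem for arbitrary $Y$.

\begin{theorem}\label{thm:sur}
Let $X$ be a smooth projective Mordellic variety over $\CC$ with $K_X$ semi-ample, and let $Y\subset \PP^N$ be a projective variety.
\begin{enumerate}
\item For every $d$, there are only finitely many surjective morphisms $Y\to X$ whose general fibre has degree at most $d$.
\item Let $F$ be the universal cover of a very general fibre of the Iitaka fibration of $X$. Suppose that the kernel of $\Aut(F)\to \mathrm{GL}(H^*(F,\QQ))$ acts freely on $F$ (for instance, is trivial). Then there are only finitely many surjective morphisms $Y\to X$.
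\end{enumerate}
\end{theorem}

Since $X$ has no rational curves, $K_X$ is nef. Its semi-ampleness is therefore predicted by the abundance conjecture, and is automatic if $\dim X\leq 3$ \cite{Abundance}. For $Y=X$ and $d=1$, part (1) is the finiteness of $\Aut(X)$. Note that bounding $d$ does not by itself bound a set of morphisms, as a K3 surface with infinitely many automorphisms shows.

A morphism $Y\to X$ defined over $K$ is a $K(Y)$-point of $X$. The difficulty is that the field $K$ may grow with the morphism. The next result controls this. In this paper, a \emph{Calabi--Yau manifold} is a simply connected smooth complex projective variety $F$ with trivial canonical bundle. We write $G_F$ for the group of automorphisms of $F$ acting trivially on $H^*(F,\QQ)$. This group is finite.

\begin{theorem}\label{thm:cy}
Let $F$ be a Calabi--Yau manifold and let $W$ be a smooth complex projective variety of the same dimension.
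\begin{enumerate}
\item If two surjective morphisms $f,g:W\to F$ induce the same map on rational cohomology, then $g=\gamma\circ f$ for some $\gamma\in G_F$.
\item For every $d$, all surjective morphisms $W\to F$ of degree at most $d$ are defined over one finitely generated field.
\item If $G_F$ acts freely on $F$, then all surjective morphisms $W\to F$ are defined over one finitely generated field.
\end{enumerate}
\end{theorem}

Part (1) is an analogue of the classical fact that a non-constant map between curves of genus at least two is determined by its action on homology. We prove it by running Calabi's uniqueness argument on the pull-backs of Yau's Ricci-flat metric. Parts (2) and (3) follow by a specialization argument in the spirit of Matsusaka--Mumford \cite{MM} and Chevalley--Weil.

\subsection{Persistence}
Our second result concerns \cite[Conjecture~1.5]{J}.

\begin{conjecture}[Persistence Conjecture]\label{conj:pers}
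Let $k\subset L$ be algebraically closed fields of characteristic zero. If $X$ is arithmetically hyperbolic over $k$, then so is $X_L$ over $L$.
\end{conjecture}

The cases treated in \cite{J,vBJK,JLevin,JSZ} impose a geometric condition on $X$, such as Brody hyperbolicity or the existence of a quasi-finite map to a semi-abelian variety. The following theorem imposes a condition on $k$ instead.

\begin{theorem}\label{thm:pers}
Let $k_0\subset k\subset L$ be algebraically closed fields of characteristic zero, and let $X$ be a variety over $k_0$ such that $X_k$ is arithmetically hyperbolic. Then $X_L$ is arithmetically hyperbolic in each of the following cases.
\begin{enumerate}
\item $\trdeg(k/k_0)>\dim X$.
\item $X$ is projective and $k\neq k_0$.
\end{enumerate}
In case (2), if $X_k$ is Mordellic, then $X_L$ is Mordellic.
\end{theorem}

For $\trdeg(k/k_0)$ infinite the conclusion is formal. The point is that a finite transcendence degree, independent of $L$, suffices. In particular, for a projective variety defined over $\Qbar$, Conjecture \ref{conj:pers} holds for every $k\neq\Qbar$. For such a variety, the Mordellic hypothesis in Theorem \ref{thm:sur} need only be tested on fields of transcendence degree at most one.

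It is also conjectured in \cite[Conjecture~4.6]{J} that arithmetically hyperbolic varieties are mildly bounded (see \S\ref{sec:mb} for the definition). Over $\CC$ we prove a more precise statement.

\begin{theorem}\label{thm:mb}
Suppose that $k$ has infinite transcendence degree over $\QQ$. A variety $X$ over $k$ is mildly bounded if and only if every morphism $\mathbb{A}^1_k\to X$ is constant. In particular, every arithmetically hyperbolic variety over $k$ is mildly bounded.
\end{theorem}

For non-proper $X$, Theorems \ref{thm:pers}(1) and \ref{thm:mb} use the recent logarithmic bend-and-break theorem of Chen--Tseng \cite{CT}. It is used nowhere else.

We do not prove Conjectures \ref{conj:sur} and \ref{conj:pers} in full. Our arguments do not reach varieties which are only assumed to be Mordellic over $\Qbar$, a case which \cite{J,JX} do cover for self-maps. Nor can we remove the hypothesis in Theorem \ref{thm:sur}(2); see Remark \ref{rem:twist}.

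\begin{con}
All base fields are algebraically closed of characteristic zero, unless they are said to be finitely generated. A variety is an integral separated scheme of finite type. In Sections \ref{sec:cy} and \ref{sec:sur} we work over $\CC$.
\end{con}

\section{Varieties without affine lines}

We say that a variety $X$ \emph{has no affine lines} if every morphism $\mathbb{A}^1\to X$ is constant. It is \emph{groupless} if every morphism from a connected algebraic group to $X$ is constant. By spreading out, both properties are unaffected by extension of the base field. An arithmetically hyperbolic variety is groupless \cite[Proposition~3.9]{J}, and so has no affine lines.

Let $Z$ be a variety. Choose a compactification $Z^c$, and a birational morphism $\ol Z\to Z^c$ from a smooth projective variety such that the preimage $E$ of $Z^c\setminus Z$ is a simple normal crossings divisor. We call $(\ol Z,E)$ a \emph{log model} of $Z$.

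The following was conjectured by Keel--McKernan \cite[Conjecture~1.11]{KM}. For $E=\emptyset$ it is due to Mori, and in general it is \cite[Theorem~1.1]{CT}.

\begin{theorem}[Chen--Tseng]\label{thm:ct}
Let $E$ be a reduced simple normal crossings divisor on a smooth projective variety $\ol Z$. Let $C\not\subset E$ be an integral curve with $(K_{\ol Z}+E)\cdot C<0$. Then a general point of $C$ lies in the image of a non-constant morphism $\mathbb{A}^1\to \ol Z\setminus E$.
\end{theorem}

\begin{lemma}\label{lem:psef}
If $Z$ has no affine lines and $(\ol Z,E)$ is a log model of $Z$, then $K_{\ol Z}+E$ is pseudo-effective.
\end{lemma}
\begin{proof}
Otherwise it is negative on a covering family of curves \cite{BDPP}. Theorem \ref{thm:ct} gives an affine line in $\ol Z\setminus E$ which meets the locus where the map to $Z$ is an isomorphism. Its image in $Z$ is not a point.
\end{proof}

On a polarized projective variety, a nef class of degree zero is numerically trivial. Hence nef line bundles of bounded degree lie in finitely many numerical classes. We use this fact here and in Section \ref{sec:sur}.

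\begin{lemma}\label{lem:curve}
Let $X$ be a projective variety without rational curves.
\begin{enumerate}
\item Every rational map from a smooth variety to $X$ is a morphism.
\item Let $Y\subset\PP^N$ be a projective variety and let $C\subset Y$ be an integral curve cut out by $\dim Y-1$ hyperplanes. Then $\Hom(Y,X)\to\Hom(C,X)$ has finite fibres.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), see \cite[Corollary~1.44]{Debarre}. For (2), let $H$ be ample on $X$. The degree of the nef line bundle $f^*H$ is determined by $f|_C$. Thus the graphs of the morphisms with given restriction to $C$ have finitely many Hilbert polynomials, and these morphisms form a scheme of finite type.

Suppose this scheme contains a curve, with smooth projective model $T$. Let $Y'\to Y$ be a resolution. By (1) we obtain a morphism $Y'\times T\to X$. It contracts $\{y\}\times T$ when $y$ lies over $C$. All the curves $\{y\}\times T$ are numerically equivalent, so it contracts all of them. The family is therefore constant, a contradiction.
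\end{proof}

\begin{lemma}[Hwang--Kebekus--Peternell]\label{lem:hkp}
Let $X$ and $Y$ be smooth complex projective varieties with $X$ groupless. Then every surjective morphism $f:Y\to X$ is an isolated point of the scheme of morphisms.
\end{lemma}
\begin{proof}
As $X$ is not uniruled, \cite[Theorem~1.2]{HKP} factors $f$ through a finite \'etale cover $X'\to X$ such that every deformation of $f$ is induced by the abelian variety $\Aut^0(X')$. This abelian variety is trivial, because $X'$ is groupless.
\end{proof}

\section{Persistence of arithmetic hyperbolicity}

To specialize infinitely many points of $X$ at once, we need a hypersurface which separates infinitely many morphisms to $X$. These morphisms may have unbounded degree and the base field may be countable, so we cannot take a very general hypersurface. We use instead that the \emph{foliations} defined by the morphisms have bounded degree.

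\subsection{Restriction to a hypersurface}

\begin{lemma}\label{lem:forms}
Let $S$ be a smooth affine variety over $k$. There are a dense affine open $S^\circ\subset S$ and finite-dimensional subspaces $V_r\subset H^0(S^\circ,\Omega^r)$, for $r\geq1$, with the following property. Let $f:S\to Z$ be a dominant morphism to an $r$-dimensional variety with no affine lines. Then $V_r$ contains a non-zero form
\[
\omega_f=h\cdot f^*(dx_1\wedge\dots\wedge dx_r),\qquad h\in k(S),\quad x_i\in k(Z).
\]
\end{lemma}
\begin{proof}
Write $S=\ol S\setminus D$, with $\ol S$ smooth projective and $D$ a simple normal crossings divisor. Fix an ample line bundle $A$ on $\ol S$, and choose $S^\circ$ on which $A$ is trivial.

Let $(\ol Z,E)$ be a log model of $Z$. The induced map $\ol f:\ol S\dashrightarrow\ol Z$ is defined outside codimension two, and there $\ol f{}^{-1}(E)\subset D$. Pulling back logarithmic forms gives an injection
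\[
\ol f{}^*\OO(K_{\ol Z}+E)\to\Omega^r_{\ol S}(\log D).
\]
Let $N_f$ be the saturation of its image. Since $\ol f$ is dominant, Lemma \ref{lem:psef} shows that $N_f$ has non-negative degree.

By Grothendieck's lemma \cite[Lemma~1.7.9]{HL}, the saturated subsheaves of non-negative degree in a fixed vector bundle form a bounded family. Hence there is an integer $a$, independent of $f$ and $Z$, with $H^0(N_f\otimes A^a)\neq0$. Take $V_r=H^0(\ol S,\Omega^r_{\ol S}(\log D)\otimes A^a)$.
\end{proof}

\begin{proposition}\label{prop:hyp}
Let $S$ be a variety over $k$ of dimension $m\geq3$. There is a prime divisor $H\subset S$ such that the restriction map
\[
\Hom(S,X)\to\Hom(H,X)
\]
is injective for every variety $X$ of dimension at most $m-2$ with no affine lines.
\end{proposition}
\begin{proof}
We may shrink $S$ and assume it is smooth and affine. Let $S^\circ$ and $V_r$ be as in Lemma \ref{lem:forms}. For $1\leq r\leq m-2$, let $Q_r$ be the set of non-zero forms in $V_r$ which are decomposable at every point. Let $Q'_r\subset Q_r\times Q_r$ be the set of pairs which are linearly independent over $k(S)$. The disjoint union $Q$ of all these sets is a noetherian space in the Zariski topology.

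Let $P$ be the irreducible variety of pairs $(s,\tau)$, where $s\in S^\circ$ and $\tau\subset T_sS$ is a hyperplane. Say that $(s,\tau)$ \emph{detects} $\omega\in Q_r$ if $\omega|_\tau\neq0$. Say that it detects $(\omega,\omega')\in Q_r'$ if $\omega|_\tau$ and $\omega'|_\tau$ are linearly independent. This is an open condition in each variable.

Every element of $Q$ is detected by some point of $P$, and hence by a general one. This is clear for $Q_r$. For $(\omega,\omega')\in Q'_r$ and $s$ general, the kernels $U$ and $U'$ of $\omega_s$ and $\omega'_s$ are distinct subspaces of dimension $m-r\geq2$. Choose $\tau$ containing a vector of $U\setminus U'$, but containing neither $U$ nor $U'$. The two restrictions are then non-zero and have different kernels.

By noetherianity, there are finitely many pairs $(s_j,\tau_j)$, with the $s_j$ distinct, which together detect every element of $Q$. By Bertini's theorem, there is a smooth irreducible hypersurface section $H\subset S^\circ$ of large degree with $s_j\in H$ and $T_{s_j}H=\tau_j$ for all $j$. We show that its closure in $S$ has the required property.

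Let $f:S\to X$ have image of dimension $r\geq1$. The pull-back of $\omega_f$ to $H$ is non-zero. So, near a general point $s\in H$, the kernel of $\omega_f$ is a subbundle of $T_S$ which is not tangent to $H$. Choose a local section $\xi$ of this subbundle with $\xi(s)\notin T_sH$. Then $\xi(f^*u)=0$ for all $u\in\OO_{X,f(s)}$. As the characteristic is zero, restriction to $H$ is injective on the kernel of $\xi$ in $\widehat{\OO}_{S,s}$. It follows that $f(H)$ is dense in $f(S)$, and that $f$ is determined by $\xi$ and $f|_H$.

Now suppose that $f|_H=g|_H$. By the previous paragraph, the images of $f$ and $g$ have the same closure, say of dimension $r$. If $r=0$, then $f=g$. Suppose $r\geq1$, and let $s\in H$ be general. The kernel of $\omega_f|_{T_sH}$ is contained in the kernel of $d(f|_H)$, and both have dimension $m-1-r$. So they are equal, and likewise for $g$. Thus the pull-backs of $\omega_f$ and $\omega_g$ to $H$ are linearly dependent at a general point, and hence at each $s_j$. Therefore $\omega_f$ and $\omega_g$ are proportional over $k(S)$. We may then use the same $\xi$ for $f$ and $g$, and we conclude that $f=g$.
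\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pers}]
We may assume that $\dim X\geq1$. Note that $X$ has no affine lines. Fix a model $\mathcal X$ of $X$ over a finitely generated subring $A_0\subset k_0$. Any two models of $X_L$ become isomorphic over a larger finitely generated ring. So it suffices to show that $\mathcal X(B)$ is finite for each finitely generated ring $B$ with $A_0\subset B\subset L$. Put $S=\Spec k_0[B]$, so that $\mathcal X(B)\subset\Hom_{k_0}(S,X)$.

There is a closed subvariety $T\subset S$ with $\dim T\leq\trdeg(k/k_0)$ such that
\[
\Hom_{k_0}(S,X)\to\Hom_{k_0}(T,X)
\]
has finite fibres. In case (1), apply Proposition \ref{prop:hyp} over $k_0$ until the dimension is at most $\dim X+1$. In case (2), take $T=S$ if $\dim S\leq 1$. Otherwise apply Lemma \ref{lem:curve} to a general linear curve section of a smooth projective model of $S$.

Embed $\OO(T)$ in $k$ over $k_0$, and let $B'\subset k$ be the image of $B$. This is a finitely generated ring containing $A_0$, so $\mathcal X(B')$ is finite. The map $\mathcal X(B)\to\mathcal X(B')$ has finite fibres. Hence $\mathcal X(B)$ is finite.

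For the last statement, let $X_0$ be a model over a finitely generated field $K_0\subset k_0$, and let $K\subset L$ be finitely generated over $K_0$. Let $Y$ be a smooth projective model of $k_0K$ over $k_0$. We may assume that $\dim Y\geq1$. Let $C\subset Y$ be a general linear curve section. After enlarging $K_0$ and $K$, both $Y$ and $C$ are defined over $K_0$ and $K=K_0(Y)$. By Lemma \ref{lem:curve}, restriction gives a map $X_0(K)\to X_0(K_0(C))$ with finite fibres. Its target is finite, because $K_0(C)$ embeds in $k$ over $K_0$.
\end{proof}

\subsection{Mild boundedness}\label{sec:mb}
Following \cite[Definition~4.1]{J}, a variety $X$ is \emph{mildly bounded} if every smooth curve $C$ has points $c_1,\dots,c_m$ such that the evaluation map
\[
\Hom(C,X)\to X(k)^m,\qquad f\mapsto(f(c_1),\dots,f(c_m))
\]
has finite fibres. Write $C=\ol C\setminus\Sigma$ with $\ol C$ smooth projective, and put $\chi(C)=\deg T_{\ol C}(-\Sigma)$.

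\begin{lemma}\label{lem:moduli}
Let $X$ be a variety over $k_0\subset k$ with no affine lines, and let $C$ be a smooth curve over $k_0$. Every morphism $f:C_k\to X_k$ is defined over an extension of $k_0$ of transcendence degree at most $\dim X+\max(0,-\chi(C))$.
\end{lemma}
\begin{proof}
Let $Z\subset X$ be the closure of the image of $C_k\to X$, with log model $(\ol Z,E)$. Then $f$ lifts to a morphism $\ol C_k\to\ol Z_k$ under which the preimage of $E$ lies in $\Sigma$. Let $M$ be the closure of the corresponding point in the $k_0$-scheme of morphisms $\ol C\to\ol Z$. We must bound $\dim M$.

After shrinking $M$, it is smooth, and the preimage of $E$ under the dominant morphism $M\times\ol C\to\ol Z$ lies in $M\times\Sigma$. Let $t\in M$ be general and put $\mathcal E=f_t^*T_{\ol Z}(-\log E)$. The family dominates $\ol Z$, so $\deg\mathcal E\leq0$ by Lemma \ref{lem:psef}. The logarithmic differential gives an inclusion $T_tM\subset H^0(\mathcal E)$ and a map $T_{\ol C}(-\Sigma)\to\mathcal E$. Together they generate $\mathcal E$ at the generic point.

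Let $\mathcal G\subset\mathcal E$ be the saturation of the subsheaf generated by $T_tM$. Then $\mathcal E/\mathcal G$ is zero or a line bundle of degree at least $\chi(C)$. Thus $\deg\mathcal G\leq\max(0,-\chi(C))$. Since $\mathcal G$ contains a trivial bundle of the same rank,
\[
\dim M\leq h^0(\mathcal G)\leq\operatorname{rk}\mathcal G+\deg\mathcal G\leq \dim X+\max(0,-\chi(C)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mb}]
If $\mathbb A^1\to X$ is non-constant, precompose it with the polynomials vanishing at given points $c_1,\dots,c_m$. This shows that $X$ is not mildly bounded.

Conversely, suppose that $X$ has no affine lines, and let $C$ be a smooth curve. Descend $X$ and $C$ to a field $k_0\subset k$ of finite transcendence degree, and let $N$ be the bound in Lemma \ref{lem:moduli}. Choose $c_1,\dots,c_{2N+1}\in C(k)$ whose coordinates generate an extension of $k_0$ of transcendence degree $2N+1$. Two distinct morphisms $C\to X$ agree only on a finite set, and this set is defined over an extension of transcendence degree at most $2N$. It cannot contain all the $c_j$. So the evaluation map is injective.
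\end{proof}

\section{Morphisms onto Calabi--Yau manifolds}\label{sec:cy}

Let $F$ be a Calabi--Yau manifold of dimension $e$, and let $\Omega$ be a non-zero holomorphic $e$-form on $F$. By Hodge symmetry and Serre duality, $h^0(T_F)=h^0(\Omega_F^{e-1})=h^1(\OO_F)=0$. The automorphisms fixing an ample class form an algebraic group, which is therefore finite. In particular $G_F$ is finite.

\begin{proof}[Proof of Theorem \ref{thm:cy}(1)]
By Yau's theorem \cite{Yau}, there is a K\"ahler form $\omega$ on $F$ such that $\omega^e$ is a constant multiple of $\Omega\wedge\ol\Omega$. It is real analytic, by elliptic regularity. Put $\alpha=f^*\omega$ and $\beta=g^*\omega$. These forms are smooth and semi-positive, and are positive on a dense open set.

A holomorphic form on $W$ is determined by its cohomology class. So $f^*\Omega=g^*\Omega$, and hence $\alpha^e=\beta^e$. Also $\alpha$ and $\beta$ are cohomologous, so $\alpha-\beta=dd^cu$ for a smooth real function $u$. By Stokes's theorem,
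\[
0=\int_W u\,(\beta^e-\alpha^e)=\sum_{j=0}^{e-1}\int_W du\wedge d^cu\wedge\alpha^j\wedge\beta^{e-1-j}.
\]
Each integrand is non-negative. Thus $du=0$ where $\alpha$ is positive, and we obtain $\alpha=\beta$.

Choose a small ball in $W$ on which $f$ and $g$ are open embeddings. Then $g\circ f^{-1}$ is a holomorphic isometry between connected open subsets of $(F,\omega)$. A local isometry of a complete simply connected real analytic Riemannian manifold extends to a global isometry \cite[Chapter~VI, Corollary~6.4]{KN}. Call the extension $\gamma$. By analytic continuation, $\gamma$ is holomorphic and $g=\gamma\circ f$. Finally, $f^*$ is injective on rational cohomology and $f^*\gamma^*=f^*$, so $\gamma\in G_F$.
\end{proof}

To control ramification in the field of definition, we need to know that surjective morphisms remain dominant after reduction.

\begin{lemma}\label{lem:red}
Let $O$ be a discrete valuation ring whose fraction field $K$ has characteristic zero. Let $\mathcal W$ and $\mathcal F$ be smooth projective $O$-schemes with geometrically connected fibres of dimension $e$, and let $\Omega$ generate $\Omega^e_{\mathcal F/O}$. Let $f:\mathcal W_K\to\mathcal F_K$ be surjective, with $\deg f$ invertible in $O$. Then the induced rational map $f_0:W_0\dashrightarrow F_0$ of special fibres is dominant.
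\end{lemma}
\begin{proof}
Let $\varpi$ be a uniformizer of $O$. The map $f$ extends to $\mathcal W$ outside codimension two, so $\eta=f^*\Omega$ is a regular relative form on $\mathcal W$. Suppose that $f_0$ is not dominant. Then $\eta$ vanishes on $W_0$, so $\eta=\varpi\eta'$ with $\eta'$ regular.

Let $R$ be the local ring of $\mathcal F$ at the generic point of $F_0$. Consider the valuation rings of $K(\mathcal W)$ above $R$. The products of their ramification indices and residue degrees add up to $\deg f$. For one of them, say $R'$, this product is therefore invertible in $O$. So $R'/R$ is tamely ramified with separable residue extension. On strict henselizations, it is obtained by adjoining a root of $\varpi$. Consequently, the extension to $K(\mathcal W)$ of any $O$-derivation of $R$ preserves $R'$.

Let $\partial_1,\dots,\partial_e$ be a basis of the $O$-derivations of $R$. Then $\eta(\partial_1,\dots,\partial_e)=\Omega(\partial_1,\dots,\partial_e)$ is a unit. On the other hand, $R'$ dominates a local ring of $\mathcal W$, by properness. So $\eta'$ is a sum of forms $a_0\,da_1\wedge\dots\wedge da_e$ with $a_i\in R'$. This gives $\eta(\partial_1,\dots,\partial_e)\in\varpi R'$, a contradiction.
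\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cy}(2) and (3)]
Choose a regular finitely generated subring $A\subset\CC$, with fraction field $K$, and smooth projective models $\mathcal W$ and $\mathcal F$ over $A$. We may assume that $\Omega$ generates $\Omega^e_{\mathcal F/A}$, and that $G_F$ acts on $\mathcal F$, faithfully on each fibre. In case (2) we also invert $d!$. In case (3) we arrange that the action on each fibre is free.

The algebraic cycles on $(\mathcal W\times\mathcal F)_{\ol K}$ modulo homological equivalence form a finitely generated group. The group $\mathrm{Gal}(\ol K/K)$ acts on it, since homological equivalence can be tested in $\ell$-adic cohomology. Enlarging $A$ so that generators are defined over $K$, we may assume that this action is trivial.

Let $f:W\to F$ be surjective, and of degree at most $d$ in case (2). By part (1), $f$ is an isolated point of the scheme of morphisms, so it is defined over $\ol K$. For $\sigma\in\mathrm{Gal}(\ol K/K)$, the graphs of $f$ and ${}^\sigma\! f$ are homologous. Part (1) gives
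\[
{}^\sigma\! f=\gamma_\sigma\circ f,\qquad\gamma_\sigma\in G_F.
\]
Hence the field of definition $K_f$ of $f$ has degree at most $|G_F|$ over $K$.

We claim that $K_f$ is unramified at each height one prime of $A$. Let $O$ be a valuation ring above such a prime in a Galois closure of $K_f$, and let $\sigma$ lie in its inertia group. The maps $f$ and ${}^\sigma\! f$ have the same reduction $f_0$, so $\gamma_\sigma\circ f_0=f_0$. In case (3), freeness gives $\gamma_\sigma=1$. In case (2), $f_0$ is dominant by Lemma \ref{lem:red}, and again $\gamma_\sigma=1$. This proves the claim.

By purity of the branch locus, $K_f$ defines a finite \'etale cover of $\Spec A$. By the Hermite--Minkowski theorem for finitely generated rings \cite{HH}, there are only finitely many such covers of bounded degree. The compositum of all the fields $K_f$ is therefore finite over $K$.
\end{proof}

\begin{corollary}\label{cor:cy}
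In Theorem \ref{thm:cy}, suppose that $F$ is Mordellic. Then there are only finitely many surjective morphisms $W\to F$ of degree at most $d$. If $G_F$ acts freely, there are only finitely many in all.
\end{corollary}
\begin{proof}
These morphisms are defined over one finitely generated field $K\subset\CC$. They give distinct $K(W)$-points of $F$, and $K(W)$ embeds in $\CC$ over $K$.
\end{proof}

\begin{remark}\label{rem:twist}
With no bound on the degree and no hypothesis on $G_F$, the proof still gives $[K_f:K]\leq|G_F|$. What we cannot exclude is that $K_f$ ramifies at primes dividing $\deg f$, with $f_0$ landing in the fixed locus of an element of $G_F$. This is the only reason for the hypothesis in Theorem \ref{thm:sur}(2).
\end{remark}

\section{Surjective morphisms to Mordellic varieties}\label{sec:sur}

We will apply Corollary \ref{cor:cy} along the Iitaka fibration. Different morphisms may send one subvariety of $Y$ onto different fibres, and we use monodromy to show that these fibres lie in finitely many isomorphism classes.

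By a \emph{variation} we mean a direct summand of the variation of $\QQ$-Hodge structures attached to a smooth projective family over a smooth variety. We use three results of Deligne \cite[\S\S4.1--4.2]{Deligne}.
\begin{itemize}
\item Variations are semisimple.
\item The identity component of the Zariski closure of the monodromy group is semisimple. We call it the \emph{connected monodromy group}.
\item A morphism of the underlying local systems which respects the Hodge structures at one point does so everywhere.
\end{itemize}
A dominant morphism of smooth varieties has image of finite index on fundamental groups. So pulling back along it does not change the connected monodromy group.

\begin{lemma}\label{lem:mono}
Let $\mathbb V_1$ and $\mathbb V_2$ be variations on $U_1$ and $U_2$. Let $\Gamma\to T$ be a smooth morphism of smooth varieties which is a topological fibre bundle with connected fibres, and let $\Gamma\to U_1\times U_2$ be a morphism. Suppose that some fibre $\Gamma_t$ dominates $U_1$ and $U_2$, and that $\mathbb V_1$ and $\mathbb V_2$ become isomorphic on a smooth variety dominating $\Gamma_t$. Then they become isomorphic on a finite \'etale cover of $\Gamma$.
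\end{lemma}
\begin{proof}
Take a general base point on $\Gamma_t$, and let $\theta$ be the given isomorphism of Hodge structures there. Let $M_i$ be the connected monodromy group of $\mathbb V_i$. Let $N\subset M\subset M_1\times M_2$ be the connected monodromy groups of $\mathbb V_1\oplus\mathbb V_2$ on $\Gamma_t$ and on $\Gamma$.

The group $N$ surjects onto each $M_i$ and fixes $\theta$. So it is the graph of an isomorphism $M_1\cong M_2$. By the homotopy exact sequence, $N$ is normal in $M$. Thus, if $(1,b)\in M$, then $b$ lies in the finite centre of $M_2$. It follows that $\dim M=\dim M_1=\dim N$, so $M=N$. Hence $\theta$ extends to a flat section on a finite \'etale cover of $\Gamma$, and this section respects the Hodge structures.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sur}]
Let $n=\dim X$. If $X$ is of general type, the result is \cite{KO}. So let $\pi:X\to Z$ be the Iitaka fibration, with general fibre of dimension $e\geq1$. Fix an ample line bundle $H$ on $X$. Suppose that $\Phi$ is an infinite set of surjective morphisms $Y\to X$, satisfying the degree bound in case (1). We may assume that $\Phi$ is countable, and we freely replace it by infinite subsets.

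\emph{Step 1: reductions.}
Let $Y'\subset Y$ be a general linear section of dimension $n$. For $f\in\Phi$, the number $(f^*H)^n\cdot Y'$ is $H^n$ times the degree of a general fibre of $f$. So $f|_{Y'}$ is surjective, and its degree is that of a general fibre of $f$. By Lemma \ref{lem:curve}, restriction to $Y'$ has finite fibres. Replacing $Y$ by a resolution of $Y'$, we may assume that $Y$ is smooth of dimension $n$, and that $\deg f\leq d$ in case (1).

The divisor $f^*K_X$ is nef and $K_Y-f^*K_X$ is effective. We may therefore assume that the numerical class of $f^*K_X$ is independent of $f$. The maps $\pi\circ f$ then contract the same curves, so their Stein factorizations have the form
\[
Y\xrightarrow{\ \rho\ }Z'\xrightarrow{\ \phi_f\ }Z
\]
with $\rho$ independent of $f$. The graphs of the finite morphisms $\phi_f$ have bounded degree in $Z'\times Z$.

\emph{Step 2: passing to universal covers.}
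A general fibre of $\pi$ has torsion canonical bundle and is groupless. By the Beauville--Bogomolov decomposition \cite{Beauville}, its universal cover is a Calabi--Yau manifold, of some finite degree $\nu$ over the fibre. Spread out the universal cover of the geometric generic fibre. This gives a smooth variety $U$, \'etale over $Z$, and a smooth projective family $\mathcal F\to U$ of universal covers of fibres of $\pi$. Each $\mathcal F_u$ is finite over $X$, and so is Mordellic.

The geometric generic fibre of $\rho$ has finitely many connected \'etale covers of degree at most $\nu$. Choose a connected finite \'etale cover dominating all of them. Spread it out to a smooth projective family $\mathcal W\to U'$, where $U'$ is smooth and is \'etale over the locus in $Z'$ over which $\rho$ is smooth.

By construction, each $f\in\Phi$ lifts to a morphism between the geometric generic fibres of $\mathcal W$ and $\mathcal F$. Thus there are an irreducible component $\Gamma_f$ of $U'\times_{\phi_f,Z}U$, an \'etale morphism of varieties $\Gamma'_f\to\Gamma_f$, and a surjective lift of $f$
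\[
\tilde f:\mathcal W\times_{U'}\Gamma_f'\to\mathcal F\times_U\Gamma'_f.
\]
The subvarieties $\Gamma_f\subset U'\times U$ are quasi-finite and dominant over both factors. By Step 1, they lie in a bounded family.

\emph{Step 3: only finitely many target fibres occur.}
Consider the variations given by the degree $e$ cohomology of $\mathcal W\to U'$ and $\mathcal F\to U$. Replacing $U'$ and $U$ by finite \'etale covers, we may assume that their monodromy groups have connected Zariski closure. Their simple summands then remain simple after any dominant base change.

Let $\mathbb V_2$ be the simple summand on $U$ containing the line $H^{e,0}$. Since $\tilde f^*$ is injective, $\mathbb V_2$ becomes isomorphic on $\Gamma_f'$ to a simple summand $\mathbb V_1$ of the variation on $U'$. We may assume that $\mathbb V_1$ is independent of $f$.

We may also assume that the $\Gamma_f$ are the fibres of an irreducible family $\Gamma\subset T\times U'\times U$ over a Zariski dense subset of a variety $T$. After shrinking $T$, some dense open $\Gamma^\circ\subset\Gamma$ satisfies the hypotheses of Lemma \ref{lem:mono}. So $\mathbb V_1$ and $\mathbb V_2$ become isomorphic on a finite \'etale cover of $\Gamma^\circ$.

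Fix a very general point $u'\in U'$. Then $\Gamma^\circ$ meets the fibre $\Gamma_{u'}$ in a dense subset, along which $\mathbb V_1$ is constant. Hence the line $H^{e,0}(\mathcal F_u)$ is flat along a resolution of each component of $\Gamma_{u'}$. The derivative of this line is the contraction of the Kodaira--Spencer class with a holomorphic $e$-form, and this contraction is an isomorphism $H^1(T_{\mathcal F_u})\cong H^1(\Omega^{e-1}_{\mathcal F_u})$. Thus the Kodaira--Spencer map vanishes along each component. As $h^1(T_{\mathcal F_u})$ is constant, the family is locally trivial there. So the pairs $(\mathcal F_u,c_1(H))$ parametrized by $\Gamma_{u'}$ lie in finitely many isomorphism classes.

\emph{Step 4: bounding the degree along the fibres.}
Put $W=\mathcal W_{u'}$. Since $\Phi$ is countable, $u'$ lies in the image of every $\Gamma_f'$. So $\tilde f$ specializes to a surjective morphism $W\to\mathcal F_{u_f}$, where $(u',u_f)\in\Gamma_f$.

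In case (1), these morphisms have bounded degree. In case (2), each $u_f$ is very general in $U$, so $G_{\mathcal F_{u_f}}$ acts freely. By Step 3 and Corollary \ref{cor:cy}, the pull-backs of $H$ to $W$ lie in finitely many numerical classes. Now $W$ is a finite cover of a smooth fibre of $\rho$. We may therefore assume that the restrictions of all $f\in\Phi$ to the smooth fibres of $\rho$ have graphs with the same Hilbert polynomial.

\emph{Step 5: conclusion.}
Let $\mathcal H$ be the reduced scheme of finite type which parametrizes triples $(z',z,h)$ as follows: $z'$ and $z$ are points over which $\rho$ and $\pi$ are smooth, and $h:Y_{z'}\to X_z$ is a surjective morphism with this Hilbert polynomial. By Lemma \ref{lem:hkp}, the map $\mathcal H\to Z'\times Z$ is quasi-finite. By Zariski's main theorem, $\mathcal H$ is open in a scheme $\ol{\mathcal H}$ which is finite over $Z'\times Z$.

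Each $f\in\Phi$ defines a rational section of $\mathcal H\to Z'$, and this section determines $f$. Its closure in $\ol{\mathcal H}$ maps birationally onto the graph of $\phi_f$, and so has bounded degree. In the Chow variety of $\ol{\mathcal H}$, consider the irreducible subvarieties of bounded degree which meet $\mathcal H$, map birationally to $Z'$, and dominate $Z$. They form a constructible set. This set is infinite, so it contains a curve.

We obtain a smooth curve $B$ and a non-constant family $Y\times B\dashrightarrow X$ of dominant rational maps. By Lemma \ref{lem:curve}, this is a family of morphisms. This contradicts Lemma \ref{lem:hkp}, and proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beauville} A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

\bibitem{vBJK} R.~van Bommel, A.~Javanpeykar and L.~Kamenova, \emph{Boundedness in families with applications to arithmetic hyperbolicity}, arXiv:1907.11225.

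\bibitem{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u aun and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013), 201--248.

\bibitem{CT} J.-C.~Chen and H.-H.~Tseng, \emph{On rational curves relative to a divisor}, preprint, arXiv:2611.05809.

\bibitem{Debarre} O.~Debarre, \emph{Higher-dimensional algebraic geometry}, Springer, 2001.

\bibitem{Deligne} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem{HH} S.~Harada and T.~Hiranouchi, \emph{Smallness of fundamental groups for arithmetic schemes}, J. Number Theory 129 (2009), 2702--2712.

\bibitem{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{HKP} J.-M.~Hwang, S.~Kebekus and T.~Peternell, \emph{Holomorphic maps onto varieties of non-negative Kodaira dimension}, J. Algebraic Geom. 15 (2006), 551--561.

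\bibitem{J} A.~Javanpeykar, \emph{Arithmetic hyperbolicity: automorphisms and persistence}, arXiv:1809.06818.

\bibitem{JLevin} A.~Javanpeykar and A.~Levin, \emph{Urata's theorem in the logarithmic case and applications to integral points}, arXiv:2002.11709.

\bibitem{JSZ} A.~Javanpeykar, R.~Sun and K.~Zuo, \emph{The Shafarevich conjecture revisited: finiteness of pointed families of polarized varieties}, arXiv:2005.05933.

\bibitem{JX} A.~Javanpeykar and J.~Xie, \emph{Finiteness properties of pseudo-hyperbolic varieties}, arXiv:1909.12187.

\bibitem{KM} S.~Keel and J.~McKernan, \emph{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. 140 (1999), no.~669.

\bibitem{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of differential geometry}, Vol.~I, Interscience, 1963.

\bibitem{KO} S.~Kobayashi and T.~Ochiai, \emph{Meromorphic mappings onto compact complex spaces of general type}, Invent. Math. 31 (1975), 7--16.

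\bibitem{Abundance} J.~Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque 211 (1992).

\bibitem{Lang} S.~Lang, \emph{Hyperbolic and Diophantine analysis}, Bull. Amer. Math. Soc. 14 (1986), 159--205.

\bibitem{MM} T.~Matsusaka and D.~Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. 86 (1964), 668--684.

\bibitem{Noguchi} J.~Noguchi, \emph{Meromorphic mappings into compact hyperbolic complex spaces and geometric Diophantine problems}, Internat. J. Math. 3 (1992), 277--289.

\bibitem{Yau} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
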